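\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\f}{\varphi}
\newcommand{\honest}{\textsc{Honest}}

\title{Cryptographic Self-Selection Cannot Be Captured}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the game behind cryptographic self-selection, the leader lottery of Algorand. The leader of each round supplies the seed of the next, so a player with many accounts can look ahead and steer the lottery. It was known that a player with less than $38\%$ of the stake cannot keep control forever, and the question was open for larger stakes. We show that no stake $\alpha<1$ suffices: under every strategy, control survives $n$ rounds with probability at most $\exp(-n(1-\alpha)^2/e)$. It follows that an optimal stationary strategy always exists, and that its revenue can be approximated in deterministic polynomial time. We also find the exact asymptotics of the optimal revenue for small and for large stakes. A small player gains an explicit multiple of $\alpha^3$. Against a large player, honest stake $\varepsilon$ keeps an explicit multiple of $\varepsilon$ of the rounds, unless the player sees all honest credentials before he moves, in which case it keeps $(1+o(1))\,\varepsilon^2\ln(1/\varepsilon)$.
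\end{abstract}

\section{Introduction}

A proof-of-stake blockchain needs a lottery that picks the proposer of each block with probability proportional to stake. In the absence of a trusted source of randomness, the lottery is seeded by the participants themselves. This creates a feedback loop. A participant who wins a round has some influence on the next seed, and he can use it to win again and to acquire more influence.

The most basic question about such a lottery is whether the loop can sustain itself. For the lottery of \cite{CM19}, the question was raised in \cite{FHWY22}: can a player with a fraction $\alpha<1$ of the stake win unboundedly many consecutive rounds in expectation? The answer was shown to be negative for $\alpha<(3-\sqrt5)/2\approx0.38$. The proof hands the player all future honest credentials. It cannot be extended, because above this stake such an omniscient player does keep control forever with positive probability.

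In this work we answer the question for every stake, and we determine how much the player can earn.

\subsection{Cryptographic self-selection}

Every round has a public seed. Each account applies its verifiable random function to the seed and obtains a \emph{credential}, which nobody else can predict. The credential is converted into a \emph{score}, exponentially distributed with rate proportional to the stake of the account. Among the credentials that are broadcast, the one with the lowest score determines the leader and becomes the next seed.

A strategic player splits his stake among many accounts. When several of his credentials beat all honest ones, he can choose which of them becomes the seed. He can compute his own credentials for each candidate seed, and repeat this to any depth. He may also be well connected: he sees the credentials of a fraction $\beta$ of the honest stake before he broadcasts. We write $f(\alpha,\beta)$ for the largest long-run fraction of rounds that he can lead. Honest play gives $\alpha$.

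\subsection{Our results}

\begin{itemize}
\item For every $\alpha<1$, every $\beta$ and every strategy, a round in which an honest account has the lowest score of all occurs within $n$ rounds, except with probability $\exp(-n(1-\alpha)^2/e)$ (Theorem~\ref{thm:recurrence}). There is therefore no takeover threshold, neither at $0.38$ nor at $1/2$.

\item For all parameters there is an optimal stationary strategy, and $f(\alpha,\beta)<1$ (Theorem~\ref{thm:optimal}). A deterministic algorithm computes $f(\alpha,\beta)$ to within $\varepsilon$ in time polynomial in $1/\varepsilon$ (Theorem~\ref{thm:algorithm}).

\item As $\alpha\to1$, the share left to the honest players is
\[
1-f(\alpha,\beta)\sim
\begin{cases}
\gamma(\beta)\,(1-\alpha), & \beta<1,\\
(1-\alpha)^2\ln\frac1{1-\alpha}, & \beta=1,
\end{cases}
\]
for an explicit $\gamma(\beta)>0$ with $\gamma(0)=1/e$ (Theorems~\ref{thm:partial} and~\ref{thm:full}).

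\item As $\alpha\to0$, we have $f(\alpha,\beta)=\alpha+\kappa(\beta)\alpha^3+O(\alpha^4)$ for an explicit $\kappa$ with $\kappa(0)=1-\pi^2/12$ and $\kappa(1)=2-\pi^2/12$ (Theorem~\ref{thm:small}). The earlier analytic upper bound was about $2\alpha$.
\end{itemize}

Algorand's agreement protocol assumes that less than a third of the stake is malicious. Our results for larger stakes concern the lottery itself. They apply when it is paired with an honest-majority protocol, or when a large coalition follows the agreement protocol and manipulates only the seed.

\paragraph{Open problems:} We have no closed form for $f$ at intermediate stakes. It would also be interesting to describe the transition between the two large-stake regimes when $\alpha$ and $\beta$ tend to $1$ together, and to treat several strategic players.

\subsection{Related work}

The closest works are \cite{FHWY22} and \cite{FGHHWY24}. The game is defined in \cite{FHWY22}. That paper shows that a one-step lookahead strategy beats honest play at every stake. For $\alpha<(3-\sqrt5)/2$ it proves that optimal positive recurrent strategies exist and that $f(\alpha,\beta)\le\alpha(2-\alpha)/(1-\alpha)$. In \cite{FGHHWY24} the problem is recast in terms of a fixed point of an operator on distributions, which is then estimated by sampling. This gives numerical intervals that are valid with high probability, such as $f(0.1,1)\in[0.1008,0.1015]$. Our recurrence \eqref{eq:operator} is a version of that operator. We contribute its convergence at every stake, a deterministic algorithm, and the asymptotics of its solution. The restriction to stakes below $0.38$ also appears in \cite{CLWZ24}, on the detectability of manipulation. To our knowledge, recurrence was not known beyond this range.

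Strategic mining in Bitcoin was studied in \cite{ES14}, and \cite{SSZ16} computes optimal strategies after replacing the revenue ratio by a linear objective. In \cite{KKKT16} the long-run gain of a miner is certified by a potential on the states, and potentials are bounded by letting one strategy simulate another. Section~\ref{sec:optimal} uses these three devices. Manipulation of Ethereum's lottery is analyzed in \cite{AW24} and \cite{AHW26}.

Our counting lemma is the first-moment bound for branching random walks; see \cite{K75}. Such bounds were applied to longest-chain proof of stake in \cite{BDK19}, where lookahead is replaced by mining on all branches and the factor $e$ also appears. The random tree below is the Poisson weighted infinite tree \cite{AS04}.

\section{The Self-Selection Game}

We use the refined game of \cite{FHWY22}. Its parameters are the stake $\alpha\in(0,1)$ and the connectivity $\beta\in[0,1]$ of the player. There are two honest parties. Party $B$, whom the player observes, has a fraction $\beta$ of the honest stake, and party $C$ has the rest. Throughout,
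\[
\mu=\frac{\alpha}{1-\alpha},\qquad \nu=1-\beta .
\]
We scale the scores so that the honest stake has total rate $1$. The player's accounts are fixed in advance and his stake is split infinitely finely, so his scores at a seed form a Poisson process of rate $\mu$. He can simulate any finite splitting by assigning the points to accounts at random and keeping the first point of each account.

\begin{definition}[State]
A state is an infinite tree $\tau$. It consists of scores $s_1(\tau)<s_2(\tau)<\cdots$ and subtrees $\tau[1],\tau[2],\ldots$, where $\tau[i]$ is the state that results if credential $i$ becomes the seed. A random tree is \emph{fresh} if the score sequences at its nodes are independent Poisson processes of rate $\mu$ on $(0,\infty)$.
\end{definition}

The first state $\tau_1$ is fresh. In round $r$ the parties $B$ and $C$ draw exponential scores $b_r$ and $c_r$ of rates $\beta$ and $\nu$, where rate $0$ means score $\infty$. Their credentials lead to fresh trees $\tau^B_r$ and $\tau^C_r$. All these objects are independent. Note that $\min(b_r,c_r)$ is exponential of rate $1$.

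\begin{definition}[Strategy]
In round $r$ the player sees the past, $\tau_r$, $b_r$ and $\tau_r^B$. Credential $i$ is \emph{available} if $s_i(\tau_r)<b_r$. A strategy is a measurable, possibly randomized, rule that broadcasts one available credential or stays silent. The strategy \honest\ broadcasts credential $1$ whenever it is available.
\end{definition}

Broadcasting unavailable or additional credentials cannot produce any other outcome. The \emph{leader} $\ell_r\in\{1,2,\ldots\}\cup\{B,C\}$ is the broadcast credential with the lowest score, and $\tau_{r+1}$ is accordingly $\tau_r[i]$, $\tau^B_r$ or $\tau^C_r$.

\begin{definition}[Revenue]
Let $X_r=1$ if the player leads round $r$ and $X_r=0$ otherwise. The revenue of a strategy is $\E[\liminf_n\frac1n\sum_{r\le n}X_r]$, and $f(\alpha,\beta)$ is the supremum of the revenue over all strategies.
\end{definition}

We write $L_n=\sum_{r\le n}(1-X_r)$ for the number of lost rounds. By Fatou's lemma, the revenue is at most $1-\limsup_n\E L_n/n$.

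\begin{definition}[Reset]
Round $r$ is a \emph{reset} if $\min(b_r,c_r)<s_1(\tau_r)$.
\end{definition}

At a reset the player loses whatever he does, and the game starts again from a fresh tree. Resets correspond to the forced stopping times of \cite{FHWY22}. A strategy is \emph{positive recurrent} if the expected time to the next reset is finite. Not every lost round is a reset, since the player may let $B$ win because he likes $\tau^B_r$.

\section{Recurrence}

In this section we show that every strategy is positive recurrent. Let
\[
\rho=\exp\bigl(-(1-\alpha)^2/e\bigr).
\]

\begin{theorem}\label{thm:recurrence}
For every $\alpha\in(0,1)$, every $\beta\in[0,1]$ and every strategy, the probability that none of the first $n$ rounds is a reset is at most $\rho^n$.
\end{theorem}

The player does not know the future honest scores. To avoid resets he must therefore keep visiting states whose first score is tiny. He has only exponentially many continuations to choose from, and this is too few to keep the first scores arbitrarily small on average. The following lemma expresses the limit on his choice. We state it in a form that will also serve in Section~\ref{sec:large}.

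The \emph{plain view} of a tree $\tau$ is the sequence $(s_i(\tau))_{i\ge1}$. Its \emph{shifted view} is the sequence of pairs $\bigl(s_i(\tau)-s_1(\tau),\,s_1(\tau[i])\bigr)_{i\ge1}$.

\begin{lemma}\label{lem:count}
Let $V$ be either of the two views, and let $w(\ell;V,b,c)\ge0$ be a measurable weight. Put $m=\E\sum_\ell w(\ell;V(\tau_1),b_1,c_1)$ and $W_r=w(\ell_r;V(\tau_r),b_r,c_r)$. Then under every strategy
\[
\E\prod_{r\le n}W_r\le m^n .
\]
If moreover $0<W_r\le1$ almost surely, then $\sum_{r\le n}\E[-\ln W_r]\ge-n\ln m$.
\end{lemma}

\begin{proof}
Fix a deterministic sequence $\sigma$ of $n$ symbols from $\{1,2,\ldots\}\cup\{B,C\}$. Let $\tau_1^\sigma,\ldots,\tau_n^\sigma$ be the trees obtained by declaring these symbols to be the leaders, whatever the scores are. The first scores and the gaps between consecutive scores, at all nodes of all trees, are independent exponential variables. For either view, $V(\tau^\sigma_1),\ldots,V(\tau_n^\sigma)$ depend on disjoint sets of them. Hence the triples $(V(\tau_r^\sigma),b_r,c_r)$ are independent and identically distributed, and
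\[
\E\sum_\sigma\prod_{r\le n}w(\sigma_r;V(\tau_r^\sigma),b_r,c_r)=m^n .
\]
The product $\prod_r W_r$ is one of the terms of this sum. The second statement follows by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Let $A$ be the event that none of the first $n$ rounds is a reset, and let $S=\sum_{r\le n}s_1(\tau_r)$. Given the past and $\tau_r$, round $r$ fails to be a reset with probability $e^{-s_1(\tau_r)}$. Conditioning on one round at a time gives
\begin{equation}\label{eq:martingale}
\E[\one_Ae^{S}]=1 .
\end{equation}

Next, fix $\theta>0$ and apply Lemma~\ref{lem:count} to the plain view, with
\[
w(i)=e^{-\theta s_1}\one\{s_i<\min(b,c)\},\quad
w(B)=e^{-\theta s_1}\one\{s_1<b<c\},\quad
w(C)=e^{-\theta s_1}\one\{s_1<c<b\}.
\]
On $A$ we have $\prod_rW_r=e^{-\theta S}$. Given $s_1$, the event $\min(b,c)>s_1$ has probability $e^{-s_1}$, and outside it all weights vanish. On this event the symbols of positive weight are credential $1$, one of $B$ and $C$, and the further credentials below $\min(b,c)$. By memorylessness there are $\mu$ of the latter in expectation. Therefore $m=(\mu+2)\E e^{-(1+\theta)s_1}$, and
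\begin{equation}\label{eq:tilted}
\E[\one_Ae^{-\theta S}]\le\left(\frac{\mu(\mu+2)}{\mu+1+\theta}\right)^n .
\end{equation}

Choose $1+\theta=e(1+\mu)^2=e/(1-\alpha)^2$, so that the right side of \eqref{eq:tilted} is at most $e^{-n}$. By H\"older's inequality and \eqref{eq:martingale},
\[
\Pr[A]\le\bigl(\E[\one_Ae^S]\bigr)^{\frac\theta{1+\theta}}\bigl(\E[\one_Ae^{-\theta S}]\bigr)^{\frac1{1+\theta}}\le e^{-n/(1+\theta)}=\rho^n. \qedhere
\]
\end{proof}

At $\theta=0$ the base in \eqref{eq:tilted} equals $\alpha(2-\alpha)/(1-\alpha)$, which is the omniscient bound of \cite{FHWY22}. The identity \eqref{eq:martingale}, which fails for an omniscient player, is what allows us to take $\theta$ large.

\section{The Optimal Strategy}\label{sec:optimal}

We divide the play into \emph{cycles}. A cycle ends with the first round that is a reset or is led by $C$. The tree adopted in that round is fresh and independent of everything else seen so far: either it is $\tau^C_r$, which the player had not seen, or it is $\tau^B_r$ and he had no available credential. Let $\zeta$ be the length of the first cycle. By Theorem~\ref{thm:recurrence}, $\Pr[\zeta>n]\le\rho^n$.

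Charge the player a price $\lambda\in[0,1]$ per round. Let $\f_n(\tau)$ be the largest expected value of $\sum_{r\le\min(\zeta,n)}(X_r-\lambda)$ when $\tau_1=\tau$. By backward induction, $\f_0=0$ and $\f_{n+1}=\T\f_n$, where
\begin{equation}\label{eq:operator}
(\T u)(\tau)=-\lambda+\E_{b,\tau^B}\Bigl[\one\{b>s_1\}\max\Bigl\{\max_{i:\,s_i<b}e^{-\nu s_i}\bigl(1+u(\tau[i])\bigr),\ e^{-\nu b}u(\tau^B)\Bigr\}\Bigr].
\end{equation}
The terms of the maximum correspond to broadcasting credential $i$ and to staying silent. The exponential factors are the probabilities that $C$ does not lead.

For bounded $u$ the maximum is attained. If $\beta>0$ it has finitely many terms, and if $\beta=0$ the terms tend to $0$, which is the value of silence. So finite-horizon problems of this form have measurable optimal strategies.

We define the \emph{potential} $\f=\lim_n\f_n$, and we let $H(\lambda)$ be its expected value on a fresh tree. Lemma~\ref{lem:potential} shows that both are well defined.

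\subsection{An optimal stationary strategy exists for every stake}

\begin{theorem}\label{thm:optimal}
For every $\alpha\in(0,1)$ and $\beta\in[0,1]$, the value $f(\alpha,\beta)$ is the unique root of $H$, and $f(\alpha,\beta)\le\rho$. At this price, the strategy that always takes a maximizing action in \eqref{eq:operator} with $u=\f$ is optimal.
\end{theorem}

The potential is unbounded and the player seeks out states where it is large, so we need to control it along the play. Let $q_k(\tau)$ be the largest probability of $\zeta>k$ that he can achieve from $\tau$.

\begin{lemma}\label{lem:simulate}
Under every strategy, $\E[\one\{\zeta>n\}\,q_k(\tau_{n+1})]\le\rho^{n+k}$ for all $n,k\ge0$.
\end{lemma}

\begin{proof}
Follow the given strategy for $n$ rounds, and then simulate a strategy that attains $q_k$ from $\tau_{n+1}$. The left side is the probability that $\zeta>n+k$ under the combined strategy. Now apply Theorem~\ref{thm:recurrence}.
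\end{proof}

\begin{lemma}\label{lem:potential}
On a fresh tree, $\f_n$ converges almost surely and $\E|\f-\f_n|\le\rho^n/(1-\rho)$. Almost surely,
\[
\f\ge-\lambda,\qquad|\f|\le\sum_{k\ge0}q_k,\qquad\f=\T\f,
\]
and the maximum in $\T\f$ is attained. The function $H$ satisfies $H(\lambda)-H(\lambda')\ge\lambda'-\lambda$ for $\lambda<\lambda'$, and it has a unique root in $[0,1]$.
\end{lemma}

\begin{proof}
Round $n+1$ belongs to the first cycle only if $\zeta>n$, and it contributes at most $1$ in absolute value. Hence $|\f_{n+1}-\f_n|\le q_n$. Since $\E q_n\le\rho^n$ by Lemma~\ref{lem:simulate}, we get the convergence and the bound on $|\f|$. By induction $\f_n\ge-\lambda$, because the term of credential $1$ in \eqref{eq:operator} is nonnegative.

Since $\Pr[b>s_i]\,e^{-\nu s_i}=e^{-s_i}$, we have
\[
|\T\f_n-\T\f|(\tau)\le\sum_ie^{-s_i}|\f_n-\f|(\tau[i])+\E|\f_n-\f| .
\]
The right side has expectation $(\mu+1)\E|\f_n-\f|\to0$, so $\f=\T\f$. Similarly $\sum_ie^{-s_i}(1+|\f(\tau[i])|)$ has finite expectation. Its terms therefore tend to $0$, and the maximum is attained also when $\beta=0$.

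Raising the price from $\lambda$ to $\lambda'$ lowers the payoff of a strategy by $(\lambda'-\lambda)\E\min(\zeta,n)$. Thus $\lambda'-\lambda\le H(\lambda)-H(\lambda')\le(\lambda'-\lambda)/(1-\rho)$. Finally $H(0)\ge0\ge H(1)$.
\end{proof}

There are countably many finite sequences of leaders, and each fixed sequence leads to a fresh tree. So the almost sure statements of the lemma hold simultaneously at all states that can be reached.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $\lambda$ be the root of $H$ and fix a strategy. Let $\zeta_j$ be the length of cycle $j$, and let $Z_j$ be the sum of $X_r-\lambda$ over it. Condition on the earlier cycles, but not on the tree with which cycle $j$ starts. This tree is fresh, so $\zeta_j>n$ has conditional probability at most $\rho^n$, and the conditional mean of $Z_j$ is at most $\lim_n\E\f_n=0$.

As $|Z_j|\le\zeta_j$, the second moments of the $Z_j$ are bounded. The strong law for martingales gives $\limsup_J\frac1J\sum_{j\le J}Z_j\le0$ almost surely. By the Borel--Cantelli lemma $\zeta_j=o(j)$, so an unfinished cycle is negligible. Hence the revenue is at most $\lambda$.

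For the maximizing strategy, iterating $\f=\T\f$ gives
\[
0=\E\f(\tau_1)=\E\sum_{r\le\min(\zeta,n)}(X_r-\lambda)+\E[\one\{\zeta>n\}\f(\tau_{n+1})].
\]
By Lemmas~\ref{lem:simulate} and~\ref{lem:potential}, the last term is at most $\rho^n/(1-\rho)$ in absolute value. Thus $\E Z_1=0$. The cycles of this strategy are independent and identically distributed, so its revenue is $\lambda$.

The last round of a cycle is lost. Hence $\lambda\,\E\zeta\le\E\zeta-1$, and $\E\zeta\le1/(1-\rho)$ gives $\lambda\le\rho$.
\end{proof}

Unlimited lookahead is not essential. The optimal strategy for horizon $n$ reads only $n$ generations of each tree. Using it in every cycle, followed by \honest\ until the cycle ends, gives $\E Z_1\ge-2\rho^n/(1-\rho)$. Its revenue is therefore within $2\rho^n/(1-\rho)$ of the optimum.

\subsection{A deterministic approximation scheme}

\begin{theorem}\label{thm:algorithm}
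Given rational $\alpha$, $\beta$ and $\varepsilon>0$, a deterministic algorithm computes $f(\alpha,\beta)$ to within $\varepsilon$ in time polynomial in $1/\varepsilon$ and the length of the input.
\end{theorem}

\begin{proof}
It suffices to achieve error $2\varepsilon$. If $\alpha>1-\varepsilon$ we output $1$, so assume $\alpha\le1-\varepsilon$. By Lemma~\ref{lem:potential}, $|\lambda-f|\le|H(\lambda)|$. An estimate of $H(\lambda)$ to within $\varepsilon$ therefore either reveals the sign of $\lambda-f$ or shows that $|\lambda-f|\le2\varepsilon$, and we can use bisection. By the same lemma, it is enough to estimate $\E\f_n$ to within $\varepsilon/2$ for some $n=O(\varepsilon^{-2}\log(1/\varepsilon))$.

Let $1/\delta$ be a large enough integer of order $n^2/\varepsilon$. Let $t_j=j\delta$ for $0\le j\le J=\lceil\delta^{-1}\ln(1/\delta)\rceil$. We construct functions $u_0=0,u_1,\ldots,u_n$ on trees, with values in $\delta\mathbb Z\cap[-1,n]$, such that $\sup|u_k-\f_k|=O(kn\delta)$. The algorithm stores only their distributions on a fresh tree.

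Given $u=u_k$, write $(\T u)(\tau)=-\lambda+\E I(b)$, where
\[
I(t)=\one\{t>s_1\}\,\E_{\tau^B}\max\{M(t),e^{-\nu t}u(\tau^B)\},\qquad
M(t)=\max_{s_i<t}e^{-\nu s_i}(1+u(\tau[i])).
\]
The function $M$ is nondecreasing with values in $[0,n+1]$. So $I$ has total variation $O(n)$, and it varies by $O(ne^{-\nu t_J})$ beyond $t_J$. The density of $b$ is at most $1$, and $\Pr[b\ge t_J]=e^{-\beta t_J}$. Rounding $b$ down to the grid thus changes $\E I(b)$ by $O(n\delta+ne^{-t_J})=O(n\delta)$. Let $p_j$ be the probability that $b$ is rounded to $t_j$.

Let $z_j$ be the largest value of $1+u(\tau[i])$ with $s_i\in[t_{j-1},t_j)$, and call $z_j$ empty if there is no such $i$. Let $e_j$ be a multiple of $\delta$ within $\delta$ of $e^{-\nu t_j}$. Let $M_j$ be the maximum of $e_lz_l$ over the nonempty $z_l$ with $l\le j$. Then $M_j$ takes polynomially many values, and when it is nonempty it is within $O(n\delta)$ of $M(t_j)$. Hence, uniformly in $\tau$,
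\[
\T u=-\lambda+\sum_{j=1}^JF_j(M_j)+O(n\delta),\qquad F_j(z)=p_j\,\E\max\{z,e_ju(\tau^B)\},
\]
where $F_j$ is $0$ at the empty value. We tabulate each $F_j$ in multiples of $\delta/J$, with error $O(\delta/J)$. We define $u_{k+1}$ by evaluating the sum with these tables, rounding to $\delta\mathbb Z$, and clipping to $[-1,n]$. The operator $\T$ does not increase sup-norm distances and $\f_{k+1}$ lies in $[-1,n]$, so the error grows by $O(n\delta)$.

The $z_j$ are independent. Each is empty with probability $e^{-\mu\delta}$, and is empty or at most $z$ with probability $\exp(-\mu\delta\Pr[1+u>z])$. So $M_j$ together with the $j$-th partial sum is a Markov chain with polynomially many states, from which we compute the distribution of $u_{k+1}$.

Finally, a total variation error in the distribution of $u_k$ is multiplied by at most $\mu t_J$ in the distribution of $(z_1,\ldots,z_J)$. Computing all probabilities to polynomially many bits makes these errors negligible through all $n$ steps.
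\end{proof}

\section{Large Stakes}\label{sec:large}

In this section $\beta$ is fixed and $\alpha\to1$, so that $\mu\sim1/(1-\alpha)$. When $\beta<1$, the player takes a risk whenever he broadcasts a credential with a larger score. When $\beta=1$, all available credentials are equally safe. This leads to different orders of magnitude.

\subsection{The honest share is linear when \boldmath$\beta<1$}

\begin{theorem}\label{thm:partial}
For fixed $\beta<1$, as $\alpha\to1$,
\[
\frac{1-f(\alpha,\beta)}{1-\alpha}\longrightarrow\gamma(\beta)=\sup_{\theta>0}\frac1\theta\ln\frac{\nu\theta(1+\theta)}{1+\nu\theta}>0 .
\]
In particular $\gamma(0)=1/e$.
\end{theorem}

Define the \emph{risk} of credential $i$ as $K_i(\tau)=\mu(\beta s_1+\nu s_i)$. The joint distribution of the risks does not depend on $\mu$. Since $K_i=\mu s_1+\nu\mu(s_i-s_1)$,
\[
\Lambda(\theta):=\E\sum_ie^{-\theta K_i}=\frac1{1+\theta}\Bigl(1+\frac1{\nu\theta}\Bigr),
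\qquad\text{so}\qquad\gamma(\beta)=\sup_{\theta>0}\frac{-\ln\Lambda(\theta)}\theta .
\]
Let $P_k$ be the least total risk of a path of length $k$ from the root of a fresh tree. We use the following form of the first-birth theorem.

\begin{proposition}[\cite{K75}]\label{prop:kingman}
In a branching process, let each individual bear children at ages given by an independent copy of a nonempty point process $(K_i)$ on $(0,\infty)$. Suppose that $\Lambda(\theta)=\E\sum_ie^{-\theta K_i}$ is finite for all $\theta>0$ and exceeds $1$ for some $\theta>0$. Then the first birth time $P_k$ in generation $k$ satisfies $P_k/k\to\sup_{\theta>0}(-\ln\Lambda(\theta))/\theta$ almost surely.
\end{proposition}

The path that always takes credential $1$ shows that $P_k$ is at most a sum of $k$ independent exponentials of rate $1$. So $P_k/k$ is bounded in $L^2$, and $\E P_k/k\to\gamma(\beta)$.

\begin{lemma}\label{lem:blocks}
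For every fixed $k$, we have $1-f(\alpha,\beta)\le(\E P_k/k+o(1))/\mu$.
\end{lemma}

\begin{proof}
The player divides time into blocks of $k$ rounds. At the start of a block he plans a path of risk $P_k$. In each round he broadcasts the planned credential if it is available, and plays \honest\ otherwise. Once the leader differs from the plan, we say that the block is \emph{derailed}, and he plays \honest\ until it ends. None of these decisions reads a score of the tree reached at the end of the block. That tree is therefore fresh, and the blocks are independent and identically distributed.

Condition on the tree at the start of a block. A round that starts on the plan, with planned credential $i$, is lost only if $b<s_1$ or $c<s_i$. This has probability at most $K_i/\mu$. Such rounds contribute at most $P_k/\mu$ expected losses.

The same round derails the block with probability at most $s_i\le K_i/(\nu\mu)$. After that, the player is at a fresh tree or at the first subtree of a planned node. From each of these $k$ first subtrees, follow credential $1$ for $k$ steps, and let $Q$ be the sum of all the risks met. From a fresh tree, \honest\ loses each round with probability $1-\alpha\le1/\mu$. So the expected number of losses after derailing is at most
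\[
\frac{P_k}{\nu\mu}\cdot\min\Bigl\{k,\frac{Q+k}\mu\Bigr\}.
\]
The distribution of $(P_k,Q)$ does not depend on $\mu$. By dominated convergence, this expression has expectation $o(1/\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Letting $k\to\infty$ in Lemma~\ref{lem:blocks} gives $\limsup\mu(1-f)\le\gamma(\beta)$.

For the converse, fix a strategy. Let $R_r=K_{\ell_r}(\tau_r)$ if the player leads round $r$, and $R_r=0$ otherwise. He can broadcast only if $b_r>s_1$, which has probability $e^{-\beta s_1}$. A broadcast credential $i$ then leads with probability $e^{-\nu s_i}$. Hence $\E[X_re^{R_r/\mu}]\le1$, and
\[
\E R_r/\mu\le\E[X_r(e^{R_r/\mu}-1)]\le\E[1-X_r].
\]
Apply Lemma~\ref{lem:count} to the plain view, with $w(i)=e^{-\theta K_i}$ and $w(B)=w(C)=1/\mu$. We get
\[
(\theta\mu+\ln\mu)\,\E L_n\ge\theta\sum_{r\le n}\E R_r+\ln\mu\cdot\E L_n\ge-n\ln\bigl(\Lambda(\theta)+2/\mu\bigr).
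\]
Thus $\liminf\mu(1-f)\ge-\ln\Lambda(\theta)/\theta$ for every $\theta>0$.
\end{proof}

\subsection{The honest share is almost quadratic when \boldmath$\beta=1$}

\begin{theorem}\label{thm:full}
As $\alpha\to1$, we have $1-f(\alpha,1)\sim(1-\alpha)^2\ln\frac1{1-\alpha}$.
\end{theorem}

Here one step of lookahead is asymptotically optimal. The following strategy is a repeated form of the one-step lookahead of \cite{FHWY22}.

\begin{lemma}\label{lem:greedy}
For every $\alpha$, we have $1-f(\alpha,1)\le\ln(1+\mu)/(\alpha\mu^2)$.
\end{lemma}

\begin{proof}
Among the available credentials, the player broadcasts the one that minimizes $s_1(\tau[i])$. If $j\ge1$ credentials are available, the first score of the next state is exponential of rate $j\mu$, while its gaps and subtrees keep their original distribution. The next round is then lost with probability $1/(1+j\mu)$.

Given that a round is won, the number of available credentials equals $j$ with probability $(1-\alpha)\alpha^{j-1}$, independently of earlier wins and losses. So $(X_r)$ is a Markov chain. A loss is followed by a win with probability $\alpha$, and a win is followed by a loss with probability
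\[
p=\sum_{j\ge1}\frac{(1-\alpha)\alpha^{j-1}}{1+j\mu}\le\frac1{\mu^2}\sum_{j\ge1}\frac{\alpha^j}j=\frac{\ln(1+\mu)}{\mu^2}.
\]
The long-run fraction of losses is $p/(\alpha+p)\le p/\alpha$.
\end{proof}

For the converse, let $x(\tau)=1-e^{-s_1(\tau)}$ be the probability of a reset at $\tau$. Write $d_i=s_i-s_1$ and $x_i=x(\tau[i])$, and define
\[
z_\tau(t)=\min\Bigl\{\frac1\mu,\ \min_{i:\,d_i\le t}x_i\Bigr\},\qquad y(\tau)=\int_0^\infty e^{-t}z_\tau(t)\,dt .
\]
These quantities depend only on the shifted view. The next lemma shows that $y$ is a cost which the player cannot avoid.

\begin{lemma}\label{lem:cost}
Under every strategy, $\sum_{r\le n}\E x(\tau_{r+1})\le\E L_{n+1}$ and $\sum_{r\le n}\E y(\tau_r)\le(1+1/\mu)\E L_{n+1}$.
\end{lemma}

\begin{proof}
The first inequality holds because every reset is a loss. If credential $i$ leads round $r$, then $d_i<b_r$ and $x(\tau_{r+1})=x_i$. So in all cases $z_{\tau_r}(b_r)\le x(\tau_{r+1})+(1-X_r)/\mu$. The left side has expectation $\E y(\tau_r)$, since $b_r$ is exponential of rate $1$ and independent of $\tau_r$.
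\end{proof}

We now show that $y$ is rarely much smaller than $\mu^{-2}\ln\mu$. Assume $\mu\ge1$. On a fresh tree the $x_i$ are independent, with density $\mu(1-x)^{\mu-1}\le\mu$. So the points $(d_i,x_i)_{i\ge2}$ form a Poisson process of intensity at most $\mu^2$.

\begin{lemma}\label{lem:area}
Fix $\eta\in(0,1/2)$ and let $\theta_0=\mu^2\eta/(1-\eta)$. On a fresh tree,
\[
\E\exp\Bigl(-\theta_0\int_0^\eta z(t)\,dt\Bigr)\le\mu^{-\eta+o(1)} .
\]
\end{lemma}

\begin{proof}
The process $z(t)$ is a Markov jump process with total jump rate at most $\mu$. From $z$ it jumps to $u\in(0,z)$ at rate at most $\mu^2\,du$. The drift of $z(t)^{-\eta}$ is therefore at most
\[
\mu^2\int_0^z(u^{-\eta}-z^{-\eta})\,du=\theta_0\,z\cdot z^{-\eta}.
\]
Hence $z(t)^{-\eta}\exp(-\theta_0\int_0^tz)$ is a nonnegative local supermartingale, and so a supermartingale. Its initial expectation is at most $\mu^\eta+\int_0^{1/\mu}\mu u^{-\eta}du\le3\mu^\eta$.

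Let $z_*=2\ln\mu/(\eta\mu^2)$, which is below $1/\mu$ for large $\mu$. Then $\Pr[x_i\le z_*]\ge1-e^{-\mu z_*}\ge\mu z_*/2$, and so $\Pr[z(\eta)>z_*]\le\exp(-\eta\mu^2z_*/2)=1/\mu$. On the complementary event, $1\le z_*^\eta z(\eta)^{-\eta}$. The expectation in the lemma is thus at most $3(\mu z_*)^\eta+1/\mu=\mu^{-\eta+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
In view of Lemma~\ref{lem:greedy}, we need only bound the losses from below. Fix $\eta\in(0,1/2)$ and let $\theta=e^\eta\theta_0/2$. Then $2\theta y\ge\theta_0\int_0^\eta z$, so Lemma~\ref{lem:area} gives $\E e^{-2\theta y}\le\mu^{-\eta+o(1)}$.

Apply Lemma~\ref{lem:count} to the shifted view, with
\[
w(i)=\one\{d_i<b\}\,e^{-\theta y-\eta\theta x_i},\qquad w(B)=1/\mu,\qquad w(C)=0 .
\]
Party $C$ never leads, so $0<W_r\le1$. Averaging over $b$ gives $m=\E[Ne^{-\theta y}]+1/\mu$, where $N=\sum_ie^{-d_i-\eta\theta x_i}$. The first term of $N$ is at most $1$. The others form a Poisson sum of terms in $[0,1]$, whose mean and variance are at most $\mu^2/(\eta\theta)=O(1)$. By the Cauchy--Schwarz inequality, $m\le\mu^{-\eta/2+o(1)}$.

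We also have $-\ln W_r\le\theta y(\tau_r)+\eta\theta x(\tau_{r+1})+(1-X_r)\ln\mu$. Lemmas~\ref{lem:count} and~\ref{lem:cost} now give, for every strategy,
\[
\bigl((1+\eta+1/\mu)\theta+\ln\mu\bigr)\,\E L_{n+1}\ge n\,(\eta/2-o(1))\ln\mu .
\]
Substituting the value of $\theta$,
\[
1-f(\alpha,1)\ge\Bigl(\frac{(1-\eta)e^{-\eta}}{1+\eta}-o(1)\Bigr)\frac{\ln\mu}{\mu^2}.
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Small Stakes}

We finally determine the gain of a small player. For $z\in[0,\infty]$ let
\[
G(z)=\int_0^\infty\bigl(e^{-z}(1+e^{-w})-1\bigr)^+dw .
\]
Note that $G(0)=1$, that $G(z)\le e^{-z}$, and that $G(z)=0$ for $z\ge\ln2$.

\begin{theorem}\label{thm:small}
As $\alpha\to0$, uniformly in $\beta$,
\[
f(\alpha,\beta)=\alpha+\kappa(\beta)\alpha^3+O(\alpha^4),\qquad\kappa(\beta)=1-\frac{\pi^2}{12}+\E\,G(\nu b),
\]
where $b$ is exponential of rate $\beta$. In particular $\kappa(0)=1-\pi^2/12$ and $\kappa(1)=2-\pi^2/12$.
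\end{theorem}

Fix the price $\lambda=f(\alpha,\beta)$, and put $a=1-\lambda$ and $\psi=\f+\lambda$. By Lemma~\ref{lem:potential} and Theorem~\ref{thm:optimal}, $\psi\ge0$ and $\E\psi=\lambda$. The actions in \eqref{eq:operator} have values
\[
v_i=e^{-\nu s_i}(a+\psi(\tau[i]))\quad(i\ge1),\qquad v_0=e^{-\nu b}(\psi(\tau^B)-\lambda).
\]
Their gains over the honest action are $g_i=\one\{b>s_i\}(v_i-v_1)^+$ for $i\ge2$, and $g_0=\one\{b>s_1\}(v_0-v_1)^+$.

On a fresh tree $\tau$, let $Y=\psi(\tau)$, $U_1=e^{-s_1(\tau)}$ and $U_2=e^{-s_1(\tau[1])}$. The variables $U_1$ and $U_2$ are independent with mean $\alpha$. Let $Y'$ be an independent copy of $Y$, and define
\[
A(t)=\E\bigl(e^{-\nu t}(a+Y)-a-Y'\bigr)^+,\qquad D=\E\bigl(e^{-\nu b}(Y-\lambda)-a-Y'\bigr)^+ .
\]

\begin{lemma}\label{lem:gain}
We have $Y\ge aU_1(1+U_2)$ and $\lambda=\alpha+\E\max\{g_0,g_2,g_3,\ldots\}$. Moreover,
\[
\sum_{i\ge2}\E g_i=\alpha\mu\int_0^\infty e^{-\beta t}A(t)\,dt,\qquad
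\E g_2=\alpha\mu\int_0^\infty e^{-(\beta+\mu)t}A(t)\,dt,\qquad
\E g_0=\alpha D .
\]
\end{lemma}

\begin{proof}
The equation $\f=\T\f$ reads
\[
\psi(\tau)=U_1\bigl(a+\psi(\tau[1])\bigr)+\E_{b,\tau^B}\max\{g_0,g_2,g_3,\ldots\}.
\]
Applying it twice and dropping nonnegative terms gives the first claim. Taking expectations gives the second, since $a+\E\psi=1$.

Given $s_1$ and $s_i=s_1+t$, the mean of $g_i$ is $e^{-\beta(s_1+t)}e^{-\nu s_1}A(t)=U_1e^{-\beta t}A(t)$. The offsets $t$ form a Poisson process of rate $\mu$ independent of $s_1$, and its first point has density $\mu e^{-\mu t}$. This gives the first two formulas. The third follows in the same way, because given $b>s_1$ the difference $b-s_1$ is distributed as $b$.
\end{proof}

This already gives a simple explicit bound.

\begin{lemma}\label{lem:crude}
If $\mu(\alpha+\mu)<1$, then $f(\alpha,\beta)\le\alpha/(1-\mu(\alpha+\mu))$. In particular $\lambda=\alpha+O(\alpha^3)$.
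\end{lemma}

\begin{proof}
We have $A(t)\le e^{-\nu t}\lambda$, so $\sum_{i\ge2}\E g_i\le\alpha\mu\lambda$. Since $aU_1\le\min(Y,1)$, we also have $D\le\E(Y-1)^+\le\E[Y-aU_1]=\lambda-a\alpha$. Lemma~\ref{lem:gain} now gives $\lambda\le\alpha+\alpha\mu\lambda+\alpha(\lambda-\alpha+\alpha\lambda)$, which rearranges to the bound. The strategy \honest\ shows that $\lambda\ge\alpha$.
\end{proof}

For example, $f(0.1,\beta)<0.1025$, whereas the omniscient bound is about $0.211$.

\begin{lemma}\label{lem:expand}
Uniformly in $\beta$ and $t$,
\[
A(t)=\alpha\,G(\nu t)+O(\alpha^2e^{-\nu t/2}),\qquad D=\alpha^2\,\E\int_{\nu b}^\infty G(z)\,dz+O(\alpha^3).
\]
\end{lemma}

\begin{proof}
Write $Y=aU_1+\Delta_1=aU_1(1+U_2)+\Delta_2$. By Lemmas~\ref{lem:gain} and~\ref{lem:crude}, both remainders are nonnegative, and
\[
\E\Delta_1=\lambda-a\alpha=O(\alpha^2),\qquad\E\Delta_2=\lambda-a\alpha(1+\alpha)=O(\alpha^3).
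\]
Since $\E\sqrt{U_1}\le2\mu$, we get $\E\sqrt Y\le\E\sqrt{U_1}+\sqrt{\E\Delta_1}=O(\alpha)$.

Consider $A(t)$. Removing $Y'$ changes it by at most $\E\min\{e^{-\nu t}Y,Y'\}\le e^{-\nu t/2}(\E\sqrt Y)^2$. Replacing $Y$ by $aU_1$ then changes it by at most $e^{-\nu t}\E\Delta_1$. What remains is
\[
a\mu\int_0^\infty e^{-\mu w}\bigl(e^{-\nu t}(1+e^{-w})-1\bigr)^+dw .
\]
The positive part is at most $e^{-\nu t-w}$. So dropping $e^{-\mu w}$ and replacing $a\mu$ by $\alpha$ costs $O(\alpha^2e^{-\nu t})$. This proves the first formula.

Consider $D$. Removing $Y'$ changes the integrand by at most
\[
\min\{(Y-1)^+,Y'\}\le\min\{U_1U_2+\Delta_2,Y'\}\le\Delta_2+\sqrt{U_1U_2Y'},
\]
which has mean $O(\alpha^3)$. Replacing $Y$ by $aU_1(1+U_2)$ costs another $O(\alpha^3)$. What remains is $\E(a\xi-\lambda e^{-\nu b})^+$, where $\xi=e^{-\nu b}U_1(1+U_2)-1\le1$. This differs from $\E\xi^+$ by at most $2\lambda\Pr[\xi>0]$. The event $\xi>0$ requires $s_1(\tau)<\ln(1+U_2)\le U_2$, so it has probability at most $\mu\alpha$. Therefore
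\[
D=\mu^2\,\E\int_0^\infty\!\!\int_0^\infty e^{-\mu(u+w)}\bigl(e^{-\nu b-u}(1+e^{-w})-1\bigr)^+dw\,du+O(\alpha^3).
\]
The positive part is at most $e^{-u-w}$. So dropping $e^{-\mu(u+w)}$ and replacing $\mu^2$ by $\alpha^2$ costs $O(\alpha^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Since $\beta+\nu/2\ge1/2$, Lemmas~\ref{lem:gain} and~\ref{lem:expand} show that $\E g_2$ and $\sum_{i\ge2}\E g_i$ are both equal to $\alpha^3\int_0^\infty e^{-\beta t}G(\nu t)\,dt+O(\alpha^4)$. Now
\[
g_0+g_2-\min\{g_0,g_2\}\le\max\{g_0,g_2,g_3,\ldots\}\le g_0+\sum_{i\ge2}g_i .
\]
The event $g_0>0$ requires $\psi(\tau^B)>1$. This has probability at most $\lambda$ and is independent of $g_2$. Hence $\E\min\{g_0,g_2\}\le\lambda\,\E g_2=O(\alpha^4)$. It follows that $\lambda=\alpha+\kappa\alpha^3+O(\alpha^4)$ with
\[
\kappa=\int_0^\infty e^{-\beta t}G(\nu t)\,dt+\E\int_{\nu b}^\infty G(z)\,dz .
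\]
Split the first integral using $1=\beta+\nu$. The part with $\beta$ is $\E G(\nu b)$. The part with $\nu$ is $\E\int_0^{\nu b}G(z)\,dz$, because $e^{-\beta t}=\Pr[b>t]$. Thus $\kappa=\E G(\nu b)+\int_0^\infty G(z)\,dz$. Integrating over $z$ first,
\[
\int_0^\infty G(z)\,dz=\int_0^\infty\bigl(e^{-w}-\ln(1+e^{-w})\bigr)\,dw=1-\frac{\pi^2}{12}. \qedhere
\]
\end{proof}

\end{document}
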